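\documentclass[paper=a4, fontsize=11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large Pointwise convergence of Proto-NN:\\ a short proof by leaving one prototype out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the pointwise deviation bound for the Proto-NN regression estimator due to Bettinger, Portier and Saumard \cite{BPS}. The main difficulty is to show that the Voronoi cell of a fixed point is unlikely to have small mass. We settle it with one union bound, using the fact that the nearest prototype does not change when another prototype is deleted. The diameter of the cell and the noise each require one application of Markov's inequality. The resulting bound is sharper than the original: at confidence parameter $\delta$, the factor $\delta^{-d}$ in the variance becomes $\delta^{-1}$. The same arguments recover the bound of \cite{BPS} for OptiNet and give the rate $n^{-1/(d+2)}$ for Proto-NN with no logarithmic factor in $n$.
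\end{abstract}

\section{Introduction}\label{s1}

Prototype rules estimate a regression function by averaging over the cells of a Voronoi partition. In the simplest of them, Proto-NN \cite{GW}, the nuclei are $m$ independent copies of the covariate, drawn independently of the $n$ observations. The error at a point $x$ depends on two features of the cell containing $x$: its mass, which controls the variance, and its diameter, which controls the bias. The mass is the harder one, since nothing in the construction keeps the prototypes apart.

\noindent\textit{State of the art for Proto-NN.} Gy\"orfi and Weiss \cite{GW} proved universal consistency and asked for rates. Gy\"orfi, Kroll and Walk \cite{GKW} bounded the excess classification risk in metric spaces, an integrated criterion that does not require the mass of a given cell. Bettinger, Portier and Saumard obtained the first pointwise deviation bound \cite[Theorem 15]{BPS}. This is the theorem reproved here, and we know of no other proof of it. Their argument bounds the mass through the gap between the two smallest distances from $x$ to the prototypes. The law of this gap is studied by comparing the density of a distance with a power of its distribution function \cite[Lemmas 21--24]{BPS}. The diameter is controlled by a uniform bound on $k$-NN radii imported from \cite{Portier}. The noise is handled by a conditional independence lemma, a sub-Gaussian bound and a binomial bound.

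\noindent\textit{State of the art for random Voronoi cells.} Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW} found the limit law of the mass of a cell with a given nucleus. Gibbs and Chen \cite{GC} did so for the cell containing a given point, and showed that its diameter is of order $m^{-1/d}$. These results are asymptotic and hold at Lebesgue points of the density. The covering radius of a random sample, of order $(\log m/m)^{1/d}$, is studied by Reznikov and Saff \cite{RS}.

Our proof has three steps, none of which uses order statistics, empirical processes or any result of the works above.

\noindent\textbf{(i)} The mass is bounded by leaving one prototype out (Proposition \ref{prop:mass}). This step replaces the whole analysis of the gap. It can be seen as a fixed-sample version of the Slivnyak--Mecke device for Poisson processes \cite{LP}.

\noindent\textbf{(ii)} The diameter is bounded by observing that one point far from all prototypes forces a whole ball of such points (Proposition \ref{prop:cover}). Computing the expected uncovered mass by Fubini's theorem is a classical idea of Robbins \cite{Robbins}, and no novelty is claimed for this kind of covering estimate.

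\noindent\textbf{(iii)} A single Chernoff bound treats the noise and the random number of observations in the cell together (Proposition \ref{prop:cell}).

We keep from \cite{BPS} the reduction to mass and diameter, together with two elementary facts: a cell contains a ball around a well-separated nucleus, and two points of a cell can be joined through its nucleus (the latter is also used in \cite{GW}). Section \ref{s2} deals with a fixed cell and Section \ref{s3} with Voronoi cells. All proofs follow the references.

\section{A deviation bound for a fixed cell}\label{s2}

Let $(X,Y)$ take values in $\mathbb R^d\times\mathbb R$. Write $P^X$ for the law of $X$, $S_X$ for its support, $g(x)=\EE[Y|X=x]$ and $\varepsilon=Y-g(X)$. The norm $\|\cdot\|$ is Euclidean, balls $B(u,\tau)$ are open, $\lambda$ is the Lebesgue measure and $V_d=\lambda(B(0,1))$. The regression model is that of \cite{BPS}.

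\begin{enumerate}[label=(D), wide=0.5em, leftmargin=*]
\item\label{D} The observations $(X_i,Y_i)_{i=1,\ldots,n}$ are independent copies of $(X,Y)$.
\end{enumerate}
\begin{enumerate}[label=(E), wide=0.5em, leftmargin=*]
\item\label{E} For some $\sigma>0$ and all $\theta\in\mathbb R$, $\EE[e^{\theta\varepsilon}|X]\le e^{\theta^2\sigma^2/2}$ almost surely.
\end{enumerate}
\begin{enumerate}[label=(L), wide=0.5em, leftmargin=*]
\item\label{L} The function $g$ is Lipschitz on $S_X$.
\end{enumerate}

For a Borel set $V\subset S_X$, let $L(V)$ be the smallest Lipschitz constant of $g$ on $V$, and put
\[
\hat g_V=\frac{\sum_{i=1}^n Y_i\ind_V(X_i)}{\sum_{i=1}^n \ind_V(X_i)},\qquad\text{with } 0/0=0 .
\]
The following is a slightly sharper form of \cite[Corollary 2]{BPS}.

\begin{proposition}\label{prop:cell}
Assume \ref{D}, \ref{E} and \ref{L}. Let $\delta\in(0,1/2)$, let $V\subset S_X$ be a fixed Borel set and let $x\in V$. If $P^X(V)\ge p$ and $np\ge 2\log(1/\delta)$, then with probability at least $1-2\delta$,
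\[
|\hat g_V-g(x)|\le\sqrt{\frac{4\sigma^2\log(1/\delta)}{np}}+L(V)\diam(V).
\]
\end{proposition}

\section{Proto-NN and OptiNet}\label{s3}

\subsection{Background}

The prototypes and the covariates satisfy the following assumptions.

\begin{enumerate}[label=(DZ), wide=0.5em, leftmargin=*]
\item\label{DZ} The prototypes $Z_1,\ldots,Z_m$ are independent with law $P^X$, and are independent of the observations.
\end{enumerate}
\begin{enumerate}[label=(XZ), wide=0.5em, leftmargin=*]
\item\label{XZ} The law $P^X$ has a density $f_X$ with $0<b\le f_X\le M$ on $S_X$. There are $c_d,T_0>0$ such that $\lambda(S_X\cap B(u,\tau))\ge c_d\lambda(B(u,\tau))$ for all $u\in S_X$ and $\tau\in(0,T_0]$.
\end{enumerate}

These are implied by the assumptions of \cite{BPS}. There, $S_X$ is also contained in a ball whose radius is normalized to be $T_0$, which we need only in Theorem \ref{th:nolog}. The noise in \cite{BPS} is sub-Gaussian given both the covariate and the prototypes, which gives \ref{E} by the tower property.

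Set
\[
a=bc_dV_d,\qquad K=\frac{2^dM}{bc_d}=\frac{2^dMV_d}{a}.
\]
By \ref{XZ}, for every $u\in S_X$,
\begin{equation}\label{balls}
P^X(B(u,\tau))\ge a\tau^d\quad(0<\tau\le T_0),\qquad\quad P^X(B(u,\tau))\le MV_d\tau^d\quad(\tau>0).
\end{equation}
In particular $a\le MV_d$, $K\ge2$ and $aT_0^d\le1$.

Assign each point of $S_X$ to its nearest prototype, with ties going to the largest index. Let $\mathcal V(x)\subset S_X$ be the resulting cell containing $x$. The Proto-NN estimator is $\hat g_{\rm proto}(x)=\hat g_{\mathcal V(x)}$. The function $D(u)=\min_j\|u-Z_j\|$ is $1$-Lipschitz, and the triangle inequality through the nucleus gives
\begin{equation}\label{nucleus}
\|u-u'\|\le D(u)+D(u')\qquad\text{for all }u,u'\in\mathcal V(x).
\end{equation}

\subsection{The deviation bound for Proto-NN}

We first control the mass of the cell and then, in view of \eqref{nucleus}, its diameter.

\begin{proposition}\label{prop:mass}
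Assume \ref{DZ} and \ref{XZ}. Let $x\in S_X$ and $\delta\in(0,1)$. If $maT_0^d\ge1$, then with probability at least $1-\delta$,
\[
P^X(\mathcal V(x))\ge\frac{\delta}{Km}.
\]
\end{proposition}

\begin{proposition}\label{prop:cover}
Assume \ref{DZ} and \ref{XZ}. Let $\delta\in(0,1/4)$ and $\ell=\log(d^dm/\delta)$. If $\ell\le maT_0^d$, then with probability at least $1-\delta$,
\[
\sup_{u\in S_X}D(u)\le\left(\frac{e\ell}{am}\right)^{1/d}.
\]
\end{proposition}

Together, the three propositions give the main result.

\begin{theorem}\label{th:main}
Assume \ref{D}, \ref{E}, \ref{L}, \ref{DZ} and \ref{XZ}. Let $x\in S_X$, $\delta\in(0,1/4)$ and $\ell=\log(d^dm/\delta)$. If
\[
\frac nm\ge\frac{2K\log(1/\delta)}{\delta}\qquad\text{and}\qquad \ell\le maT_0^d,
\]
then with probability at least $1-4\delta$,
\[
|\hat g_{\rm proto}(x)-g(x)|\le\sqrt{\frac{4\sigma^2K\log(1/\delta)}{\delta}}\sqrt{\frac mn}+2L(\mathcal V(x))\left(\frac{e\ell}{am}\right)^{1/d}.
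\]
\end{theorem}

A comparison of constants yields the original statement in full.

\begin{corollary}[Theorem 15 in \cite{BPS}]\label{cor:BPS}
Assume \ref{D}, \ref{E}, \ref{L}, \ref{DZ} and \ref{XZ}. Let $x\in S_X$, $\delta\in(0,1/5)$ and $\psi_d=(2^d18Md)^d(2c_db)^{-d}$. If $n\ge1$ and $m\ge3$ satisfy
\[
\frac nm\ge\frac{8\psi_d\log(1/\delta)}{\delta^d}\qquad\text{and}\qquad 32d\log(12m/\delta)\le T_0^dmbc_dV_d,
\]
then with probability at least $1-5\delta$,
\[
|\hat g_{\rm proto}(x)-g(x)|\le\sqrt{\frac{4\sigma^2\psi_d\log(1/\delta)}{\delta^d}}\sqrt{\frac mn}+2L(\mathcal V(x))\left(\frac{32d\log(12m/\delta)}{mbc_dV_d}\right)^{1/d}.
\]
\end{corollary}

The gain from $\delta^{-d}$ to $\delta^{-1}$ has a geometric explanation. The gap used in \cite{BPS} is smaller than $r$ as soon as a second prototype falls in a shell of width $r$ centered at $x$, whose volume is linear in $r$. Our bad event requires that prototype to fall in a ball of radius $r$, whose volume is proportional to $r^d$. We do not claim that $\delta^{-1}$ is optimal.

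\subsection{Two by-products}

Nothing above depends on this subsection. The term $\log m$ in Theorem \ref{th:main} is the cost of covering all of $S_X$, and it disappears when the proof of Proposition \ref{prop:cover} is localized around $x$.

\begin{theorem}\label{th:nolog}
Suppose in addition that $\diam(S_X)\le5T_0$. Then Theorem \ref{th:main} remains true with $\ell$ replaced by $\ell'=2\log(5^dM/(bc_d\delta))$ in its second condition, and with the last term of its bound replaced by $4L(\mathcal V(x))\,(\ell'/(am))^{1/d}$.
\end{theorem}

Since $\ell'$ does not depend on $m$, the choice $m=\lceil n^{d/(d+2)}\rceil$ gives
\[
|\hat g_{\rm proto}(x)-g(x)|=O_{\PP}\big(n^{-1/(d+2)}\big)\qquad\text{at every }x\in S_X .
\]
This removes the factor $(\log n)^{1/(d+2)}$ from \cite[Corollary 16]{BPS}.

OptiNet \cite{HKSW}, in the form studied in \cite{BPS}, keeps a maximal subset of the prototypes whose mutual distances exceed $\eta>0$, selected without using the observations. Let $\mathcal V_\eta(x)\subset S_X$ be the Voronoi cell of $x$ for this subset, and let $\hat g_{\rm opt}(x)=\hat g_{\mathcal V_\eta(x)}$. The next result contains \cite[Theorem 17]{BPS}.

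\begin{theorem}\label{th:opt}
Assume \ref{D}, \ref{E}, \ref{L}, \ref{DZ} and \ref{XZ}. Let $x\in S_X$, $\delta\in(0,1/4)$ and $\ell=\log(d^dm/\delta)$. If $\ell\le maT_0^d$, $\eta\le2T_0$ and $na\eta^d\ge2^{d+1}\log(1/\delta)$, then with probability at least $1-3\delta$,
\[
|\hat g_{\rm opt}(x)-g(x)|\le\sqrt{\frac{2^{d+2}\sigma^2\log(1/\delta)}{na\eta^d}}+2L(\mathcal V_\eta(x))\left\{\eta+\left(\frac{e\ell}{am}\right)^{1/d}\right\}.
\]
\end{theorem}

\section*{Mathematical proofs}

Throughout, we discard the null event on which some prototype lies outside $S_X$.

\subsection*{Proof of Proposition \ref{prop:cell}}

Let $\varepsilon_i=Y_i-g(X_i)$, $t=\sqrt{4\sigma^2\log(1/\delta)/(np)}$ and $v=t^2/(2\sigma^2)=2\log(1/\delta)/(np)\le1$. For $\theta=t/\sigma^2$, assumption \ref{E} gives $\EE[e^{\theta(\varepsilon-t)}|X]\le e^{-v}$. By Markov's inequality and \ref{D},
\[
\PP\Big(\sum_{i=1}^n(\varepsilon_i-t)\ind_V(X_i)\ge0\Big)\le\Big(\EE\, e^{\theta(\varepsilon-t)\ind_V(X)}\Big)^n\le\big(1-p(1-e^{-v})\big)^n\le e^{-npv/2}=\delta,
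\]
where we used $1-e^{-v}\ge v/2$ on $[0,1]$. The same holds for $-\varepsilon$. Thus, with probability at least $1-2\delta$,
\[
\Big|\sum_{i=1}^n\varepsilon_i\ind_V(X_i)\Big|<t\sum_{i=1}^n\ind_V(X_i).
\]
The inequality being strict, $V$ contains an observation. So $\hat g_V$ is within $t$ of the average of the $g(X_i)$ over $X_i\in V$, and each of these values is within $L(V)\diam(V)$ of $g(x)$. \qed

\subsection*{Proof of Proposition \ref{prop:mass}}

If $m=1$, the cell is $S_X$ and the claim is clear. Let $m\ge2$ and $r=(\delta/(mMV_d))^{1/d}$, so that $r^d\le1/(ma)\le T_0^d$. Let $Z^*$ be the prototype nearest to $x$. Let $Z^*_{-j}$ be the prototype nearest to $x$ once $Z_j$ is deleted, with the same rule for ties. Then $Z^*_{-j}$ is independent of $Z_j$, and $Z^*_{-j}=Z^*$ for every index $j$ other than that of $Z^*$. By \eqref{balls},
\[
\PP\big(\text{another prototype lies in }B(Z^*,r)\big)\le\sum_{j=1}^m\PP\big(Z_j\in B(Z^*_{-j},r)\big)\le mMV_dr^d=\delta .
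\]
Outside this event, each point of $B(Z^*,r/2)$ is strictly closer to $Z^*$ than to any other prototype. Hence $\mathcal V(x)\supset S_X\cap B(Z^*,r/2)$, and \eqref{balls} gives $P^X(\mathcal V(x))\ge a(r/2)^d=\delta/(Km)$. \qed

\subsection*{Proof of Proposition \ref{prop:cover}}

Let $s=(\ell/(am))^{1/d}\le T_0$ and $G=\{y\in S_X: D(y)\ge s\}$. By Fubini's theorem and \eqref{balls},
\[
\EE\,P^X(G)=\int\big(1-P^X(B(y,s))\big)^m\,P^X(dy)\le e^{-mas^d}=e^{-\ell}.
\]
If $D(u)>s+s/d$ for some $u\in S_X$, then $G\supset S_X\cap B(u,s/d)$, since $D$ is $1$-Lipschitz. In that case $P^X(G)\ge a(s/d)^d=\ell/(d^dm)$. By Markov's inequality, this has probability at most $d^dme^{-\ell}/\ell=\delta/\ell\le\delta$. Finally, $(1+1/d)^d\le e$. \qed

\subsection*{Proof of Theorem \ref{th:main}}

Since $maT_0^d\ge\ell\ge1$, Proposition \ref{prop:mass} gives $P^X(\mathcal V(x))\ge p:=\delta/(Km)$ outside an event of probability at most $\delta$, determined by the prototypes. By assumption, $np\ge2\log(1/\delta)$. Conditionally on the prototypes, $\mathcal V(x)$ is a fixed set and the law of the observations is unchanged. Proposition \ref{prop:cell} therefore gives, with probability at least $1-3\delta$,
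\begin{equation}\label{half}
|\hat g_{\rm proto}(x)-g(x)|\le\sqrt{\frac{4\sigma^2Km\log(1/\delta)}{n\delta}}+L(\mathcal V(x))\diam(\mathcal V(x)).
\end{equation}
By \eqref{nucleus} and Proposition \ref{prop:cover}, $\diam(\mathcal V(x))\le2(e\ell/(am))^{1/d}$ with probability at least $1-\delta$. \qed

\subsection*{Proof of Corollary \ref{cor:BPS}}

We have $\psi_d/\delta^d=(9dK/\delta)^d\ge K/\delta$. As $aT_0^d\le1$, the second condition of the corollary forces $d\le m$, whence
\begin{equation}\label{compare}
e\ell\le e(d+1)\log(m/\delta)\le32d\log(12m/\delta)\le maT_0^d .
\end{equation}
So both conditions of Theorem \ref{th:main} hold, and each term of its bound is at most the corresponding term of the corollary. \qed

\subsection*{Proof of Theorem \ref{th:nolog}}

Since $\ell'\ge2$, inequality \eqref{half} holds as before with probability at least $1-3\delta$. Let $s=(\ell'/(am))^{1/d}\le T_0$. By \eqref{nucleus}, it suffices to show that $D\le2s$ on $\mathcal V(x)$ with probability at least $1-\delta$.

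For $y\in S_X$, let $h(y)=\max(s,\|y-x\|/5)\le T_0$, and let $G=\{y\in S_X:D(y)\ge h(y)\}$. We have $2h(y)^d\ge s^d+\|y-x\|^d/5^d$, and $\int_{\mathbb R^d}e^{-c\|y\|^d}dy=V_d/c$ for $c>0$. Therefore
\[
\EE\,P^X(G)\le\int e^{-mah(y)^d}P^X(dy)\le Me^{-\ell'/2}\,\frac{2\cdot5^dV_d}{ma}=\frac{2\delta}{m}.
\]
Suppose that $D(u)>2s$ for some $u\in\mathcal V(x)$. Replacing $u$ by $x$ if necessary, we may assume $D(u)\ge D(x)$, so that $\|u-x\|\le2D(u)$ by \eqref{nucleus}. Every $y\in S_X\cap B(u,s)$ then satisfies
\[
D(y)\ge D(u)/2>s\qquad\text{and}\qquad\|y-x\|\le2D(u)+s\le5D(u)/2\le5D(y),
\]
and so belongs to $G$. Hence $P^X(G)\ge as^d=\ell'/m$. By Markov's inequality, this has probability at most $2\delta/\ell'\le\delta$. \qed

\subsection*{Proof of Theorem \ref{th:opt}}

We use the two properties of nets noted in \cite{BPS}. By separation, $\mathcal V_\eta(x)$ contains the points of $S_X$ at distance less than $\eta/2$ from its nucleus, so its mass is at least $p:=a(\eta/2)^d$. By maximality, every prototype is within $\eta$ of a retained one, so $\diam(\mathcal V_\eta(x))\le2(\eta+\sup_{S_X}D)$. The bound follows from Proposition \ref{prop:cell}, applied conditionally on the prototypes, and Proposition \ref{prop:cover}.

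Theorem 17 of \cite{BPS} assumes $32d\log(12m/\delta)\le maT_0^d$, $\eta\le 2T_0$ and $na\eta^d\ge2^{d+3}\log(1/\delta)$. It asserts the same bound with $32d\log(12m/\delta)$ in place of $e\ell$, with probability at least $1-4\delta$. It therefore follows from \eqref{compare}. \qed

\end{document}
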